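\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A 2D fractional wave equation]{Sharp threshold and instantaneous blow-up\\ for a 2D fractional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

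\begin{document}

\begin{abstract}
We study the Wick-renormalized quadratic wave equation in the plane, forced by a
fractional noise of arbitrary Hurst index $(H_0,H_1,H_2)\in(0,1)^3$. Let
$\theta=H_0+\min(H_1,\frac34)+\min(H_2,\frac34)$. For $\theta>1$ we prove local
well-posedness, which extends a theorem of Deya to its optimal range. For
$\theta\le1$ we prove that the solutions driven by the regularized noise cease to
exist after a time that tends to zero. We find the exact order of this time, and the
stochastic equation that governs the solutions on this scale.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the equation
\begin{equation}\label{model}
\Box u=u^2+\dot B\quad\text{on }\R_+\times\R^2,\qquad
(u,\partial_tu)(0)=(\phi_0,\phi_1)\in\cH^{1/2}\times\cH^{-1/2}.
\end{equation}
Here $\Box=\partial_t^2-\Delta$, the data are real and deterministic, and
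$\cH^s=\cW^{s,2}$, where $\cW^{s,p}$ is the Bessel potential space on $\R^2$. The
noise $\dot B$ is the derivative $\partial_t\partial_{x_1}\partial_{x_2}$ of a
fractional Brownian sheet of index $H=(H_0,H_1,H_2)\in(0,1)^3$. We regularize it as
in \cite{De2}.

\begin{definition}
Let $\widehat W$ be the Fourier transform of a real white noise on $\R^3$, defined on
a complete probability space, and let
$\varrho(\eta)=|\eta_1|^{1-2H_1}|\eta_2|^{1-2H_2}$. For real $N\ge2$, set
\[
\dot B^N(t,x)=c_H\int_{|\tau|\le N,\,|\eta|\le N}e^{i(t\tau+x\cdot\eta)}\,
|\tau|^{\frac12-H_0}\varrho(\eta)^{\frac12}\,\widehat W(d\tau,d\eta),
\]
where $c_H>0$ is a normalizing constant.
\end{definition}

By symmetry we assume throughout that $H_1\ge H_2$, and we put
\[
\Sigma=H_0+H_1+H_2,\qquad \theta=H_0+\min(H_1,\tfrac34)+\min(H_2,\tfrac34).
\]

Gubinelli, Koch and Oh \cite{GKO} introduced the Wick renormalization of this equation
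for white noise on the torus. Deya treated \eqref{model} for $\Sigma>\frac54$ in
\cite{De1}, and proved in \cite{De2} that it is locally well posed when
\begin{equation}\label{old}
H_1,H_2<\tfrac34\qquad\text{and}\qquad 1<\Sigma\le\tfrac54 .
\end{equation}
Oh and Okamoto \cite{OO} obtained the analogous result for an isotropic noise on the
torus. For $\Sigma\le1$, it is known that the variance of the second Picard iterate
diverges \cite{De2,OO,De3}. A remark in \cite{De3} anticipates that the threshold must
be modified when $H_1>\frac34$, but does not determine it.

Beyond such a divergence, one can still obtain a limit in law by inserting a vanishing
constant in the equation. This idea is due to Hairer \cite{Ha}; see also
\cite{GT,LLOT}. The closest result to ours is that of Li, Li, Liu, Oh and Tzvetkov
\cite{LLLOT}. They consider the quadratic Klein--Gordon equation on $\mathbb T^2$ with
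rough isotropic Gaussian initial data of vanishing amplitude. They prove convergence in
law to a stochastic equation, and they show that this limit equation blows up. Oh and
Tzvetkov \cite{OT} interpret the result as a form of ill-posedness, namely a failure of
continuity at zero amplitude.

These theorems do not say what happens to the solutions when the noise is too rough and
its amplitude is \emph{fixed}. We answer this question for \eqref{model}, for every
$H$. The lifespan of the regularized solutions stays bounded below if $\theta>1$, and
tends to zero at an explicit rate if $\theta\le1$.

\subsection{Heuristic considerations}
Let $G_t$ be the wave kernel, so that $\widehat G_t(\xi)=\sin(t|\xi|)/|\xi|$. Write
$\cI f(t)=\int_0^tG_{t-s}*f(s)\,ds$ and $S=\partial_tG_t*\phi_0+G_t*\phi_1$. It is
convenient to give the noise an amplitude $\gamma>0$; the original model is
$\gamma=1$. Set
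\[
\Psi^N=\gamma\,\cI\dot B^N,\qquad c_N(t)=\E[\Psi^N(t,x)^2],\qquad
Z^N=(\Psi^N)^2-c_N,\qquad Y^N=\cI Z^N .
\]
The renormalized equation is $\Box u=u^2-c_N+\gamma\dot B^N$. In terms of
$v=u-\Psi^N$ it reads
\begin{equation}\label{eqv}
v=S+Y^N+\cI(2\Psi^Nv+v^2).
\end{equation}
We also use its localized form, in which $\chi\in C_c^\infty(\R^2)$ is a real cut-off:
\begin{equation}\label{eqloc}
v=S+Y^N+\cI\big(\chi\,(2\Psi^Nv+v^2)\big).
\end{equation}
For $\gamma=1$, $N=2^n$ and $\chi=\rho^2$, this is the approximating equation of
\cite{De2}. The two equations agree on the cone
$\cC_T=\{(t,x):t\ge0,\ |x|\le T-t\}$ if $\chi=1$ on $\{|x|\le T\}$.

The variance of $Z^N$ against a test function is of order
$\gamma^4\int_{|\eta|\le N}q$, where
\[
q(\eta)=\jb{\eta_1}^{2-4H_1}\jb{\eta_2}^{2-4H_2}\jb{\eta}^{-2-4H_0},
\qquad \jb{x}=(1+|x|^2)^{1/2}.
\]
The factor $\jb{\eta_1}^{2-4H_1}$ is integrable once $H_1>\frac34$, and increasing
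$H_1$ further does not help. This is why $\theta$ replaces $\Sigma$. For $\theta\le1$,
the critical amplitude and the associated length are
\begin{equation}\label{scales}
\gamma_N=N^{\theta-1}(\log N)^{-\iota/4},\qquad
\lambda_N=\gamma_N^{\,1/(2+\Sigma-\theta)},\qquad
\iota=\1_{\{\theta=1\}}+\1_{\{H_1=3/4\}}.
\end{equation}
Indeed, when the equation with $\gamma=1$ is observed on the scale $\lambda_N$, the
amplitude becomes critical; see \eqref{zoom}.

At the critical amplitude, $Z^N$ is close in law to a Gaussian noise. Positive
fluctuations of this noise, combined with the sign of $v^2$, should force blow-up. The
obstacle is the term $2\Psi^Nv$. It has no sign, and $v^2$ cannot absorb it because
$\Psi^N$ diverges pointwise. We remove it by testing \eqref{eqv} against solutions of
the adjoint linear equation. These are not known to be nonnegative, and an iteration
over nested domains controls the resulting error.

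\subsection{Stochastic constructions}
Fix
\[
\beta=\tfrac{H_0}8,\quad \kappa=\tfrac1{100},\quad \mu=\tfrac{\kappa\beta}{10},\quad
\ep=\tfrac{\mu}{10},\quad \sigma=\tfrac12-\mu,\quad p=\tfrac2\mu .
\]
Let $\vartheta:\R^2\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to
$0$ for $|\xi|\ge2$. For real $a\ge0$, let $P_{\le a}$ be the multiplier with symbol
$\vartheta(2^{-a}\xi)$, and let $P_{>a}=1-P_{\le a}$. Put $P_0=P_{\le0}$ and
$P_j=P_{\le j}-P_{\le j-1}$ for $j\ge1$. We denote the symbol of $P_j$ by
$\vartheta_j$, and we write $\Psi_j=P_j\Psi$, $e_\xi(x)=e^{ix\cdot\xi}$ and
$L^r_TX=L^r([0,T];X)$. Let $\cY_T$ be the Banach space of functions $y$ such that
$\jb x^{-1}y\in C([0,T];L^4)$.

Given $T$ and $\chi$, we measure a potential $\Psi$ on $[0,T]\times\R^2$ by
\begin{align*}
a_j&=\|\jb x^{-1}\Psi_j\|_{L^\infty},\qquad
b_j=\sup_{t,x}\int_0^T\|G_{|t-s|}(x-\cdot)\,\chi\Psi_j(s)\|_{\cH^{-1/2-\mu}}\,ds,\\
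A_{jk}&=\int_{[0,T]^2}\int_{\R^2}
\big\|\chi\Psi_j(t)\,\big[G_{|t-s|}*(e_\xi\Psi_k(s))\big]\big\|_{\cW^{-\sigma,p}}
\,\frac{d\xi\,ds\,dt}{\jb\xi^{6}},\\
\cN&=\sum_j\big(2^{-j(\frac12+\ep)}a_j+2^{j(\mu-2\ep)}b_j\big)
+\sum_{j\le2k}2^{k/4}A_{jk},\qquad
\Theta(y)=\sum_j\|\chi\Psi_jP_{>\kappa j}y\|_{L^1_T\cH^{-\sigma}} .
\end{align*}
Note that $\cN$ is invariant under the time reversal $t\mapsto T-t$.

\begin{proposition}\label{p:wick}
Let $\theta>1$ and $\gamma=1$. There are processes $\Psi,Y,\Xi$ such that, for every
$T$, the following limits hold in probability as $N\to\infty$:
\[
\sum_j2^{-j/2}\|\jb x^{-1}(\Psi^N_j-\Psi_j)\|_{L^\infty}\to0,\qquad
Y^N\to Y\text{ in }\cY_T,\qquad
\chi\Psi^NY^N\to\Xi\text{ in }L^1_T\cH^{-1/2}.
\]
\end{proposition}

For $\theta\le1$, let $\zeta$ be the centered Gaussian noise with covariance
\begin{equation}\label{zeta}
\E[\zeta(t,x)\zeta(s,y)]=C_H\,(t\wedge s)^2\int_{\mathbb S^1}
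\Lambda\big(x-y-(t-s)\omega\big)\,\nu(d\omega).
\end{equation}
The constant $C_H>0$ is determined in Section \ref{s:clt}, and
\[
\Lambda=\begin{cases}\delta_0(x)&\text{if }H_1\le\frac34,\\
|x_1|^{4H_1-4}\delta_0(x_2)&\text{if }H_1>\frac34,\end{cases}
\qquad
\nu=\begin{cases}\varrho(\omega)^2\,d\omega&\text{if }H_1<\frac34,\\
\delta_{(0,1)}+\delta_{(0,-1)}&\text{if }H_1\ge\frac34.\end{cases}
\]

\begin{proposition}\label{p:rough}
Let $\theta\le1$. Let $N\to\infty$ along a sequence, with
$\gamma/\gamma_N\to\ell\in(0,\infty)$, and let $S^N$ be free waves whose data are
bounded in $\cH^{1/2}\times\cH^{-1/2}$. Then, for all $T$ and $\chi$:
\begin{itemize}
\item[(i)] the quantity $\cN+\Theta(S^N+Y^N)$ associated with $\Psi^N$ tends to $0$ in
probability;
\item[(ii)] $Y^N$ converges in law in $\cY_T$ to $\ell^2\cI\zeta$.
\end{itemize}
\end{proposition}

\subsection{Main results}
When $\theta>1$, we follow \cite{De2} and call $u=\Psi+Y+w$ a \emph{Wick solution} if
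\begin{equation}\label{eqw}
w=S+\cI\big(\chi(Y+w)^2+2\chi\Psi w+2\,\Xi\big).
\end{equation}

\begin{theorem}\label{t:wick}
Let $H\in(0,1)^3$ satisfy $\theta>1$, and let $\gamma=1$. Almost surely, there are a
time $T_0>0$ and a unique Wick solution $u$ in $\Psi+Y+L^\infty_{T_0}\cH^{1/2}$. With
probability tending to one, \eqref{eqloc} has a solution $v^N$ on $[0,T_0]$. Moreover,
$\Psi^N+v^N\to u$ in probability in $L^\infty_{T_0}\cH^{-1/2}_{\rm loc}$.
\end{theorem}

For the equation without cut-off and with $\gamma=1$, define the \emph{lifespan}
\[
T_N=\sup\{T>0:\ \text{some }v\in L^2(\cC_T)\text{ satisfies \eqref{eqv} a.e.\ on }\cC_T\}.
\]
It is a random variable, since the event that a solution exists is the projection of a
measurable set and the probability space is complete. The next theorem is our main
result.

\begin{theorem}\label{t:life}
Let $H\in(0,1)^3$.
\begin{itemize}
\item[(i)] If $\theta>1$, then
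$\displaystyle\lim_{R\to\infty}\liminf_{N\to\infty}\PP(T_N\ge R^{-1})=1$.
\item[(ii)] If $\theta\le1$, then $T_N\to0$ in probability. More precisely,
\[
\lim_{R\to\infty}\liminf_{N\to\infty}
\PP\big(R^{-1}\lambda_N\le T_N\le R\,\lambda_N\big)=1 .
\]
\end{itemize}
\end{theorem}

For example, when $H_1,H_2<\frac34$, the lifespan is of order $N^{-(1-\Sigma)/2}$ if
$\Sigma<1$, and of order $(\log N)^{-1/8}$ if $\Sigma=1$. The last theorem describes the
dynamics at the critical amplitude. By \eqref{zoom}, it also describes the original
equation on the scale $\lambda_N$.

\begin{theorem}\label{t:lim}
Let $\theta\le1$. Let $N\to\infty$ along a sequence, with
$\gamma/\gamma_N\to\ell\in(0,\infty)$ and with initial data converging to
$(\phi_0,\phi_1)$ in $\cH^{1/2}\times\cH^{-1/2}$. The equation
\[
\Box u=\chi u^2+\ell^2\zeta,\qquad (u,\partial_tu)(0)=(\phi_0,\phi_1),
\]
has a unique maximal solution $u\in S+\ell^2\cI\zeta+C([0,T^*);\cH^\sigma)$, and $T^*>0$
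almost surely. One can realize $\zeta$ and the noises $\dot B^N$ on a common
probability space so that the following holds almost surely. For every $T<T^*$, equation
\eqref{eqloc} has a solution $v^N$ on $[0,T]$ for all large $N$, and
\[
v^N\to u\ \text{ in }C([0,T];L^3_{\rm loc}),\qquad
\Psi^N\to0\ \text{ in }C([0,T];\cH^{-1}_{\rm loc}).
\]
\end{theorem}

\begin{remark}
Theorem \ref{t:wick} contains the existence and uniqueness theorem of \cite{De2}, and
Theorem \ref{t:life} shows that its range is optimal. The restriction
$H_1<\frac34$ cannot simply be erased from \eqref{old}. For instance,
$H=(0.15,0.8,0.15)$ and $H=(0.1,0.9,0.1)$ both have $\Sigma=1.1$. The first index gives
a well-posed equation, and the second gives instantaneous blow-up.
\end{remark}

\begin{remark}
Theorem \ref{t:lim} is the counterpart of the main theorem of \cite{LLLOT} for
fractional forcing. It follows the same plan: a central limit theorem, Skorokhod's
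representation, and a paracontrolled estimate. The limit noises with $H_1\ge\frac34$,
which travel in two directions only, do not occur in the isotropic setting. Blow-up of a
limit equation does not by itself bound the lifespan of its approximations. The upper
bound in Theorem \ref{t:life} rests instead on Propositions \ref{p:lin}(ii) and
\ref{p:apriori}, and to our knowledge it is new.
\end{remark}

\begin{remark}
The expansion of $u$ goes back to \cite{DPD,De2}. From \cite{GKO2} we borrow the
paracontrolled decomposition with a wide frequency gap, the dispersive smoothing of $Y$
(see also \cite{OO}), and the symmetrization used in Lemma \ref{l:ker}. The test
function method is classical \cite{Zh}, and \cite{LLLOT} applies it to the limit
equation. Splitting the noise at a scale that depends on the size of the solution, and
iterating over nested domains, are devices of the parabolic theory \cite{GH,MW}.
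\end{remark}

Section \ref{s:det} contains the deterministic estimates and derives the three theorems
from Propositions \ref{p:wick} and \ref{p:rough}. These two propositions are proved in
Section \ref{s:sto}. Implicit constants may depend on $H$, $T$ and $\chi$, but never on
$N$.

\section{The deterministic equation}\label{s:det}

Unless stated otherwise, $\Psi$ denotes in this section a continuous real function with
bounded spatial spectrum and with $\jb x^{-1}\Psi$ bounded. In particular, only finitely
many $\Psi_j$ are nonzero. We write $\Psi_{\ge J}=\sum_{j\ge J}\Psi_j$ and
$\Psi_{<J}=\Psi-\Psi_{\ge J}$.

\subsection{Preliminary estimates}
Since $|\widehat G_t(\xi)|\lesssim\jb\xi^{-1}$, we have
\begin{equation}\label{energy}
\|\cI f\|_{L^\infty_T\cH^{s}}\lesssim\|f\|_{L^1_T\cH^{s-1}}\qquad(s\in\R).
\end{equation}
The formula $G_t(x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}\1_{\{|x|<t\}}$ gives
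$\|G_t(\cdot+y)-G_t\|_{L^1}\lesssim|y|^{1/2}$, and hence
$\|P_kG_t\|_{L^1}\lesssim2^{-k/2}$. We also have $\|P_kG_t\|_{L^2}\lesssim1$. By
interpolation, $\|P_kG_t\|_{L^{p'}}\lesssim2^{-k(1/2-1/p)}$. Thus $G_t$ is bounded in
$\cW^{\sigma,p'}$, and by duality
\begin{equation}\label{Linf}
\|\cI f\|_{L^\infty}\lesssim\|f\|_{L^1_T\cW^{-\sigma,p}} .
\end{equation}
For functions supported in a fixed compact set, the norm of $\cW^{-\sigma,p}$ dominates
that of $\cH^{-\sigma}$.

\begin{lemma}\label{l:prod}
For $s,s'\in[0,1]$, we have
$\|\chi\Psi_jh\|_{\cH^{-s}}\lesssim a_j\big(2^{-js}\|h\|_{L^2}+2^{-js'}\|h\|_{\cH^{s'}}\big)$.
\end{lemma}

\begin{proof}
The bound $\|\chi\Psi_jh\|_{L^2}\lesssim a_j\|h\|_{L^2}$ settles the case $j=0$. For
$j\ge1$, it controls $P_{>j}(\chi\Psi_jh)$. Next, $\Phi_j=\nabla\Delta^{-1}\Psi_j$
satisfies $\|\jb x^{-1}\Phi_j\|_{L^\infty}\lesssim2^{-j}a_j$, and
\[
\chi\Psi_jh=\operatorname{div}(\chi\Phi_jh)-\Phi_j\cdot\nabla(\chi h).
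\]
Applying $P_{\le j}$ to this identity proves the lemma for $s'=1$. For general $s'$, use
this case for $P_{\le j}h$ and the $L^2$ bound for $P_{>j}h$.
\end{proof}

\subsection{The linear equation}
Since $\chi\Psi$ is bounded, the linear equation below has a unique solution, given by a
Neumann series.

\begin{proposition}\label{p:lin}
There is $c_0\in(0,1]$ with the following property. Assume that $\cN\le c_0$. Let
$J\ge0$, $T'\le T$, $y\in\cY_T$ and $F\in L^1_{T'}\cH^{-\sigma}$, and let
\[
v=y+\cI(2\chi\Psi_{\ge J}v+F)\qquad\text{on }[0,T'].
\]
Then, uniformly in $J$ and $T'$:
\begin{itemize}
\item[(i)] $\|\cI(\chi\Psi_{\ge J}v)\|_{L^\infty_{T'}\cH^\sigma}\lesssim
\Theta(y)+\cN\big(\|y\|_{\cY_T}+\|F\|_{L^1_{T'}\cH^{-\sigma}}\big)$;
\item[(ii)] if $F=0$ and $y\in C([0,T];\cH^1)$, then
$\|v-y\|_{L^\infty}\lesssim2^{-\ep J}\cN\|y\|_{L^\infty_T\cH^1}$.
\end{itemize}
\end{proposition}

\begin{proof}
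All indices $j,k$ are at least $J$, and all time norms are taken on $[0,T']$. Set
\[
X_k=\cI(\chi\Psi_kP_{\le\kappa k}v),\qquad g=\sum_j\chi\Psi_jP_{>\kappa j}v,\qquad
U=\cI(2g+F),
\]
so that $v=y+2\sum_kX_k+U$. The quantity
\[
M=\|y\|_{\cY_T}+\|v-y\|_{L^\infty L^2}+\|U\|_{L^\infty\cH^{1/2+\mu}}
\]
is finite. For every $\tilde\chi\in C_c^\infty$ and every integer $n\ge0$, we have
\begin{equation}\label{bern}
\|\tilde\chi P_{\le\kappa k}v\|_{L^\infty\cH^n}\lesssim2^{n\kappa k}M .
\end{equation}

\emph{Step 1: the terms $X_k$.} Combining \eqref{energy}, \eqref{bern} and Lemma
\ref{l:prod} with $(s,s')=(1-r,1)$, we get
\begin{equation}\label{Xk}
\|X_k\|_{L^\infty\cH^r}\lesssim\cN M\,2^{k(r-\frac12+\ep)}\qquad(\kappa\le r\le1).
\end{equation}
In particular, $\sum_k\|X_k\|_{L^\infty\cH^\sigma}\lesssim\cN M$ and
$\|X_k\|_{L^\infty L^2}\lesssim\cN M2^{-k/3}$. Also, the function
$h_j=U+2\sum_{k<j/2}X_k$ satisfies
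\begin{equation}\label{hj}
\|h_j\|_{L^\infty\cH^{1/2+\mu}}\lesssim M\,2^{j(\mu+\ep)/2}.
\end{equation}
By \eqref{bern}, the spatial Fourier transform of $\chi P_{\le\kappa k}v(s)$ is
$O(2^{6\kappa k}M\jb\xi^{-6})$. Inserting the Fourier inversion formula for this
function in $X_k$ gives
\begin{equation}\label{res}
\|\chi\Psi_jX_k\|_{L^1\cW^{-\sigma,p}}\lesssim2^{6\kappa k}A_{jk}M .
\end{equation}

\emph{Step 2: the term $g$.} We decompose
\[
g=\sum_j\chi\Psi_jP_{>\kappa j}y+\sum_j\chi\Psi_jP_{>\kappa j}h_j
+2\sum_{j\le2k}\chi\Psi_jX_k-2\sum_{j\le2k}\chi\Psi_jP_{\le\kappa j}X_k
\]
and estimate each sum in $L^1\cH^{-\sigma}$. The first is at most $\Theta(y)$. For the
second, Lemma \ref{l:prod} with $s'=\frac12+\mu$ and \eqref{hj} bound the $j$-th term by
a constant times
\[
\cN2^{j(\frac12+\ep)}\big(2^{-j(\sigma+\kappa/2)}+2^{-j(\frac12+\mu)}\big)
M2^{j(\mu+\ep)/2}\lesssim\cN M2^{-\ep j}.
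\]
The third sum is $O(\cN M)$ by \eqref{res}. In the fourth, Lemma \ref{l:prod} with
$s'=1$ bounds each term by a constant times $\cN^2M2^{j(\mu+\ep)-k/3}$, which is summable
over $j\le2k$. Hence
\[
\|g\|_{L^1\cH^{-\sigma}}\lesssim\Theta(y)+\cN M .
\]
By \eqref{energy} and Step 1, it follows that
$M\lesssim\|y\|_{\cY_T}+\Theta(y)+\|F\|_{L^1\cH^{-\sigma}}+\cN M$. The last term can be
absorbed if $c_0$ is small. Since $\cI(\chi\Psi_{\ge J}v)=\sum_kX_k+\cI g$, this
proves (i).

\emph{Step 3: the pointwise bound.} Under the assumptions of (ii), Lemma \ref{l:prod}
gives $\Theta(y)\lesssim\cN\|y\|_{L^\infty_T\cH^1}$. Therefore
$M\lesssim\|y\|_{L^\infty_T\cH^1}$. Write
\[
v-y=2\sum_j\cI\big(\chi\Psi_j(y+h_j)\big)+4\sum_{j\le2k}\cI(\chi\Psi_jX_k).
\]
By duality and \eqref{hj}, the $j$-th term of the first sum is bounded pointwise by
\[
b_j\|y+h_j\|_{L^\infty\cH^{1/2+\mu}}\lesssim
\cN2^{-j(\mu-2\ep)+j(\mu+\ep)/2}\|y\|_{L^\infty_T\cH^1}
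\le\cN2^{-2\ep j}\|y\|_{L^\infty_T\cH^1}.
\]
By \eqref{Linf} and \eqref{res}, the second sum is $O(2^{-J/8}\cN M)$.
\end{proof}

\subsection{A necessary condition for existence}
In this subsection $T=3$, and $\chi=1$ on $\{|x|\le3\}$. For $r\le3$, set
\[
D_r=\{(t,x):t\ge0,\ t+\jb x\le r\}\subset\cC_3 .
\]
The set $D_r$ contains the backward light cone of each of its points.

\begin{proposition}\label{p:apriori}
Let $Q\ge1$. Assume that $\cN\le c_0$, $\|y\|_{\cY_3}\le Q$ and $\Theta(y)\le1$. Suppose
that a real function $v\in L^2(\cC_3)$ satisfies $v=y+\cI(2\Psi v+v^2)$ on $\cC_3$. Then
$\|v\|_{L^2(D_2)}\le C_Q$. Moreover, for every real $f\in C_c^\infty$ supported in the
interior of $D_2$,
\begin{equation}\label{necessary}
\int y\,\Box(f^4)\le C_f+C_{Q,f}\big(\cN+\Theta(y)\big).
\end{equation}
The constants depend only on their subscripts and on $H$ and $\chi$.
\end{proposition}

\begin{proof}
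\emph{Step 1: a duality identity.} The adjoint of $\cI$ is
$\cI^*g(t)=\int_t^3G_{s-t}*g(s)\,ds$. Let $\varphi_0\in C^\infty([0,3]\times\R^2)$ be
supported in $D_r$. It vanishes near $t=3$, so $\varphi_0=\cI^*\Box\varphi_0$. For
$J\ge0$, define $z$ and $\varphi$ by
\[
z=y+2\cI(\chi\Psi_{\ge J}z),\qquad
\varphi=\varphi_0+2\cI^*(\chi\Psi_{\ge J}\varphi).
\]
Every term of the Neumann series for $\varphi$ is supported in $D_r$, and hence so is
$\varphi$. We apply Proposition \ref{p:lin}(i) to $z$, and Proposition \ref{p:lin}(ii) to
$\varphi$ after reversing time. This gives
\begin{equation}\label{zphi}
\|z-y\|_{L^\infty_3L^2}\lesssim\Theta(y)+\cN Q,\qquad
\|\varphi-\varphi_0\|_{L^\infty}\lesssim2^{-\ep J}\cN\|\varphi_0\|_{L^\infty_3\cH^1}.
\end{equation}
On $\cC_3$ we have
\[
v-z=\cI\big(2\Psi_{\ge J}(v-z)+2\Psi_{<J}v+v^2\big),
\]
and the source term is integrable. Integrate this identity against the bounded function
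$\Box\varphi_0+2\Psi_{\ge J}\varphi$, whose image under $\cI^*$ is $\varphi$. The terms
containing $\Psi_{\ge J}$ cancel, and we obtain
\begin{equation}\label{dual}
\int(v-z)\,\Box\varphi_0=\int(v^2+2\Psi_{<J}v)\,\varphi .
\end{equation}

\emph{Step 2: the $L^2$ bound.} Let $E(r)=1+\int_{D_r}v^2$. For $2\le r<r'\le3$, put
$d=r'-r$. Choose $\varphi_0$ with values in $[0,1]$, equal to $1$ on $D_r$, supported in
$D_{r'}$, and with derivatives of order $n\le2$ of size $O(d^{-n})$. On $\cC_3$ we have
$|\Psi_{<J}|\lesssim2^J$. Hence \eqref{zphi} and \eqref{dual} give, for every $J\ge0$,
\[
E(r)\lesssim Qd^{-2}\big(2^JE(r')^{1/2}+2^{-\ep J}E(r')\big).
\]
Choosing $2^J\sim E(r')^{1/4}$, we get
\[
E(r)\le CQd^{-2}E(r')^{1-\ep/4}.
\]
Apply this inequality along $r_i=3-2^{-i}$. For every $n$,
\[
\log E(2)\le\sum_{i<n}(1-\tfrac\ep4)^i\log(CQ4^{i+1})+(1-\tfrac\ep4)^n\log E(3).
\]
Since $E(3)<\infty$, letting $n\to\infty$ bounds $E(2)$ in terms of $Q$ alone.

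\emph{Step 3: proof of \eqref{necessary}.} Take $J=0$, $r=2$ and $\varphi_0=f^4$ in
\eqref{dual}. Then
\[
\int y\,\Box\varphi_0=\int(v\,\Box\varphi_0-v^2\varphi_0)
-\int(z-y)\Box\varphi_0-\int_{D_2}v^2(\varphi-\varphi_0).
\]
We have $\Box(f^4)=f^2\tilde f$ with $\tilde f\in C_c^\infty$, so the first integral on
the right is at most $C_f=\frac14\int\tilde f^2$. The other two are controlled by
\eqref{zphi} and Step 2.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t:wick}]
Take $T=1$, and let $\Psi,Y,\Xi$ be given by Proposition \ref{p:wick}. By Lemma
\ref{l:prod}, the map $w\mapsto\chi\Psi w=\sum_j\chi\Psi_jw$ is bounded from $\cH^{1/2}$
to $\cH^{-1/2}$, with norm $O(\|\Psi\|_*)$, where $\|\Psi\|_*=\sum_j2^{-j/2}a_j$. Since
$\cH^{1/2}\subset L^4$, \eqref{energy} bounds the right-hand side of \eqref{eqw} in
$L^\infty_{T_0}\cH^{1/2}$ by a constant times
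\[
\|S\|_{L^\infty_1\cH^{1/2}}+\|\Xi\|_{L^1_1\cH^{-1/2}}
+T_0\big(\|Y\|_{\cY_1}+\|w\|_{L^\infty_{T_0}\cH^{1/2}}\big)^2
+T_0\|\Psi\|_*\|w\|_{L^\infty_{T_0}\cH^{1/2}} .
\]
The corresponding bounds for differences follow by bilinearity. So \eqref{eqw} is solved
by contraction, for a time $T_0$ that depends only on a bound for the norms of
$S,\Psi,Y,\Xi$. The solution is locally Lipschitz in $(\Psi,Y,\Xi)$, and Gronwall's lemma
gives uniqueness in the whole space $L^\infty_{T_0}\cH^{1/2}$. Finally, \eqref{eqloc} is
equation \eqref{eqw} for $w=v-Y^N$, with the triple $(\Psi^N,Y^N,\chi\Psi^NY^N)$. The
convergence therefore follows from Proposition \ref{p:wick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lim}]
Let $S^N$ be the free waves with the given data, and put $y^N=S^N+Y^N$ and
$y=S+\ell^2\cI\zeta$. We use Proposition \ref{p:rough}, Skorokhod's representation
theorem and the transfer theorem \cite[Theorems 4.30 and 6.10]{Ka}. They allow us to
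assume that, almost surely, $y^N\to y$ in $\cY_T$ and $\cN+\Theta(y^N)\to0$, for every
integer $T$ and hence for every $T$. Lemma \ref{l:prod}, applied with an arbitrary
cut-off, then shows that $\Psi^N\to0$ in $C([0,T];\cH^{-1}_{\rm loc})$.

Since $\sigma\ge\frac13$, we have $\cH^\sigma\subset L^3$ and
$L^{3/2}\subset\cH^{-\sigma}$. Thus
\begin{equation}\label{quad}
\|\chi v\tilde v\|_{\cH^{-\sigma}}\lesssim
\|v\|_{L^3(\operatorname{supp}\chi)}\|\tilde v\|_{L^3(\operatorname{supp}\chi)}.
\end{equation}
By \eqref{energy} and contraction, the equation $w=\cI(\chi(y+w)^2)$ has a unique maximal
solution in $C([0,T^*);\cH^\sigma)$, and $u=y+w$. In the same way, for fixed $N$, equation
\eqref{eqloc} has a maximal solution $v^N=y^N+w^N$. It can be continued as long as
$\|w^N(t)\|_{\cH^\sigma}$ stays bounded.

Fix $T<T^*$. Consider an interval $[0,T']\subset[0,T]$ on which $w^N$ exists and
$\|w^N-w\|_{\cH^\sigma}\le1$. Proposition \ref{p:lin}(i), with $J=0$ and
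$F=\chi(v^N)^2$, shows that $\cI(\chi\Psi^Nv^N)=o(1)$ in $L^\infty_{T'}\cH^\sigma$,
uniformly in $T'$. Together with \eqref{quad}, this gives
\[
\|w^N(t)-w(t)\|_{\cH^\sigma}\le o(1)+C\int_0^t\|w^N(s)-w(s)\|_{\cH^\sigma}\,ds
\qquad(t\le T').
\]
By Gronwall's lemma and continuity, we can take $T'=T$ for large $N$, and $w^N\to w$ in
$C([0,T];\cH^\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:life}]
Part (i) follows from Theorem \ref{t:wick}, with $\chi=1$ on the unit ball. Now let
$\theta\le1$, and let $N\to\infty$ along an arbitrary sequence.

\emph{Step 1: scaling.} The field $\lambda^4\dot B^N(\lambda t,\lambda x)$ has the law of
$\lambda^{1+\Sigma}\dot B^{\lambda N}$. Hence the map
$v\mapsto\lambda^2v(\lambda t,\lambda x)$ turns \eqref{eqv} with $\gamma=1$ into an
equation of the same form. The new truncation parameter is $\lambda N$, and the new
amplitude is $\lambda^{1+\Sigma}$. The new data are
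$(\lambda^2\phi_0(\lambda\cdot),\lambda^3\phi_1(\lambda\cdot))$, of size $O(\lambda)$ in
$\cH^{1/2}\times\cH^{-1/2}$ for $\lambda\le1$.

Take $\lambda=r\lambda_N$ with $r>0$ fixed. By \eqref{scales}, we have $\lambda\to0$ and
$\log(\lambda N)/\log N\to\frac{1+\Sigma}{2+\Sigma-\theta}>0$. Consequently
\begin{equation}\label{zoom}
\frac{\lambda^{1+\Sigma}}{\gamma_{\lambda N}}
=r^{2+\Sigma-\theta}\Big(\frac{\log(\lambda N)}{\log N}\Big)^{\iota/4}
\longrightarrow\ell(r):=r^{2+\Sigma-\theta}
\Big(\frac{1+\Sigma}{2+\Sigma-\theta}\Big)^{\iota/4}.
\end{equation}
So Proposition \ref{p:rough} and Theorem \ref{t:lim} apply to the rescaled equation, with
zero limiting data.

\emph{Step 2: lower bound.} Take $r=1$, and $\chi=1$ on the unit ball. For $R\ge1$,
Theorem \ref{t:lim} gives
\[
\liminf_N\PP(T_N\ge\lambda_N/R)\ge\PP(T^*>1/R).
\]
The right-hand side tends to $1$ as $R\to\infty$.

\emph{Step 3: upper bound.} Fix an integer $n$. Choose a small $d>0$ and nonzero real
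functions $f_1,\dots,f_n\in C_c^\infty$ supported in
$\{\frac14\le t\le\frac14+d,\ |x|\le1\}$, which lies in the interior of $D_2$. We require
the projections of their supports on the $x_2$-axis to be at mutual distance greater than
$d$. The covariance \eqref{zeta} is a nonnegative measure carried by
$\{|x_2-y_2|\le|t-s|\}$. It follows that the centered Gaussian variables $\zeta(f_i^4)$ are
independent. Their variances are positive, because of the contribution of $t$ close
to $s$.

Take $r=R/3$. On the event $\{T_N>R\lambda_N\}$, the rescaled equation has a solution in
$L^2(\cC_3)$. We apply Proposition \ref{p:apriori} with $y$ equal to the rescaled
$S+Y^N$. By Proposition \ref{p:rough}, $\cN+\Theta(y)\to0$ in probability, the norms
$\|y\|_{\cY_3}$ are tight, and the vector $(\int y\,\Box f_i^4)_{i\le n}$ converges in law
to $(\ell(r)^2\zeta(f_i^4))_{i\le n}$. Letting $N\to\infty$ and then $Q\to\infty$, we
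deduce from \eqref{necessary} that
\[
\limsup_N\PP(T_N>R\lambda_N)\le
\prod_{i=1}^n\PP\big(\ell(R/3)^2\zeta(f_i^4)\le C_{f_i}+1\big).
\]
As $R\to\infty$, the right-hand side tends to $2^{-n}$. Since $n$ is arbitrary, the proof
is complete.
\end{proof}

\section{Stochastic constructions}\label{s:sto}

In this section, either $\theta>1$ and $\gamma=1$, or $\theta\le1$ and
$\gamma/\gamma_N\to\ell$. We omit the superscript $N$ when no confusion can arise. We can
write
\[
\Psi(t,x)=\int e^{ix\cdot\eta}\,h_t(\eta)(\tau)\,\widehat W(d\tau,d\eta),
\]
where $h_t(\eta)\in L^2(d\tau)$ is given by
\[
h_t(\eta)(\tau)=c_H\gamma\,\varrho(\eta)^{\frac12}|\tau|^{\frac12-H_0}
\1_{\{|\tau|,|\eta|\le N\}}\,\Gamma_t(\tau,|\eta|),\qquad
\Gamma_t(\tau,r)=\int_0^te^{is\tau}\frac{\sin((t-s)r)}r\,ds .
\]
Then $\E[\Psi(t,x)\Psi(s,y)]=\int e^{i(x-y)\cdot\eta}C(t,s;\eta)\,d\eta$, where
$C(t,s;\eta)=\jb{h_t(\eta),h_s(\eta)}_{L^2(d\tau)}$ is real and even in $\eta$. Define
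\[
m(\eta)=\gamma^2\varrho(\eta)\jb\eta^{-1-2H_0}\1_{\{|\eta|\le N\}},\qquad
m_j=m\,\1_{\operatorname{supp}\vartheta_j},\qquad
\bar m=m*\1_{\{|\cdot|\le1\}} .
\]
When $H_1\ge\frac34$, the function $m$ is not square integrable. Its local average
$\bar m$ is, and it will take the place of $m$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{l:mass}
If $\theta>1$, then $q\in L^1$. If $\theta\le1$, then
$\int_{|\eta|\le N}q\sim c\gamma_N^{-4}$ with $c>0$. In the latter case, let $\pi_N$ be the
probability measure with density proportional to $q\1_{\{|\eta|\le N\}}$. Under $\pi_N$:
\begin{itemize}
\item $|\eta_2|$ and $N-|\eta|$ tend to infinity in probability;
\item $\eta/|\eta|$ converges in law to $\nu/\nu(\mathbb S^1)$;
\item $|\eta_1|$ tends to infinity in probability if $H_1\le\frac34$, and is tight if
$H_1>\frac34$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating in $\eta_1$ and $\eta_2$ separately gives
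\begin{equation}\label{shell}
\int_{|\eta|\sim2^j}q\lesssim(1+j)^2\,2^{4j(1-\theta)},
\end{equation}
which proves the first claim. If $\theta\le1$, then $H_2<\frac12$. Let
$I(r)=\int_{\mathbb S^1}\jb{r\omega_1}^{2-4H_1}\jb{r\omega_2}^{2-4H_2}d\omega$. There are
three cases as $r\to\infty$.
\begin{itemize}
\item If $H_1<\frac34$, the integrand divided by $r^{4-4H_1-4H_2}$ converges to
$\varrho(\omega)^2$ in $L^1(\mathbb S^1)$, by dominated convergence.
\item If $H_1=\frac34$, then $I(r)\sim4r^{1-4H_2}\log r$, and the mass concentrates on
$r^{-1}\ll|\omega_1|\ll1$.
\item If $H_1>\frac34$, the change of variable $y=r\omega_1$ gives
$I(r)\sim2r^{1-4H_2}\int_\R\jb y^{2-4H_1}dy$, and the mass concentrates on
$r|\omega_1|=O(1)$.
\end{itemize}
In each case the radial density $r\jb r^{-2-4H_0}I(r)$ is asymptotic to
$c\,r^{3-4\theta}(\log r)^{\1_{\{H_1=3/4\}}}$. Since $3-4\theta\ge-1$, all the claims
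follow.
\end{proof}

We have $\bar m\lesssim\gamma^2q^{1/2}\1_{\{|\eta|\le N+1\}}$, and therefore
$\|\bar m\|_{L^2}\lesssim1$ in both regimes. For $F\ge0$, set
$F^*(\eta)=\sup_{|\eta'-\eta|\le1}F(\eta')$. Then
\begin{equation}\label{avg}
\int mF\lesssim\int\bar mF^*\lesssim\|F^*\|_{L^2}.
\end{equation}
In particular, uniformly in $R\ge1$ and $\xi\in\R^2$,
\begin{equation}\label{balls}
\int_{|\eta-\xi|\le R}m\lesssim R,\qquad
\int_{|\eta|\le R}m(\eta)\jb{\eta+\xi}^{-2\sigma}d\eta\lesssim R^{2\mu}.
\end{equation}

\begin{lemma}\label{l:cov}
{\rm(i)} We have $h_t(\eta)=m(\eta)^{1/2}\sum_\pm e^{\pm it|\eta|}g^\pm_t(\eta)$, where the
maps $t\mapsto g^\pm_t(\eta)$ are bounded in $C^\beta([0,T];L^2(d\tau))$, uniformly in
$\eta$ and $N$.

{\rm(ii)} There is $c>0$ such that, for $1\le r=|\eta|\le N$,
\[
C(t,s;\eta)=c\gamma^2\varrho(\eta)r^{-1-2H_0}
\big\{(t\wedge s)\cos((t-s)r)+O\big(r^{-1/2}+\jb{N-r}^{-1}\big)\big\}.
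\]
\end{lemma}

\begin{proof}
(i) For $r\ge1$, write
$\Gamma_t=\sum_\pm\frac{\pm e^{\pm itr}}{2ir}\int_0^te^{is(\tau\mp r)}ds$. These integrals
vanish at $t=0$, and their increments are
$O(|t-t'|^\beta\jb{\tau\mp r}^{\beta-1})$. It remains to check that
\[
\int_\R|\tau|^{1-2H_0}\jb{\tau-r}^{2\beta-2}d\tau\lesssim r^{1-2H_0}.
\]
This is clear on $\{|\tau-r|\le r/2\}$. The complement contributes $O(r^{2\beta-2H_0})$,
because $\beta<H_0$. For $r\le1$, we have $|\Gamma_t|\lesssim\jb\tau^{-1}$ and
$|\partial_t\Gamma_t|\lesssim1$. So $m^{-1/2}h$ is itself bounded in $C^\beta$, and we take
$g^-=0$.

(ii) Plancherel's identity gives
\[
\int_\R\Gamma_t\overline{\Gamma_s}\,d\tau
=\pi r^{-2}\{(t\wedge s)\cos((t-s)r)+O(r^{-1})\}.
\]
Moreover $|\Gamma_t|\lesssim r^{-1}\jb{|\tau|-r}^{-1}$. Replacing the weight
$|\tau|^{1-2H_0}\1_{\{|\tau|\le N\}}$ by $r^{1-2H_0}$ thus causes an error of order at most
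\[
r^{-2}\int_0^\infty\frac{|\tau^{1-2H_0}\1_{\{\tau\le N\}}-r^{1-2H_0}|}{\jb{\tau-r}^2}\,d\tau
\lesssim r^{-1-2H_0}\Big(\frac{\log(2r)}r+\frac1{\jb{N-r}}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:ker}
Let $f=\vartheta_j$ or $f=\vartheta_j\vartheta_k$, and let $d=|t-s|$. Then
\[
\Big|\int f(\eta)\,C(t,s;\eta)\,\widehat G_d(\eta+\xi)\,d\eta\Big|
\lesssim2^{-j/2}\jb\xi^2d^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $j\ge1$ and $2^{j-1}\le N$. The first bound in \eqref{balls} then gives
$\gamma^22^{j(2-2\Sigma)}\lesssim1$. Write $\eta=r\omega$, with $r\sim2^j$. We have
$|\widehat G_d(\eta+\xi)|\lesssim\jb\xi/r$ and
\[
\widehat G_d(r\omega+\xi)=r^{-1}\sin\big(d(r+\omega\cdot\xi)\big)+O(\jb\xi^2r^{-2}).
\]
The expansion follows from Taylor's formula if $|\xi|\le r/2$, and it is trivial otherwise.
The error terms here and in Lemma \ref{l:cov}(ii) contribute $O(2^{-j/2}\jb\xi^2)$. Since
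$\varrho$ is even, the part of the main term that is odd in $\omega$ integrates to zero.
What remains is a constant multiple of
\[
\gamma^2(t\wedge s)\int_{\mathbb S^1}\varrho(\omega)\cos(d\,\omega\cdot\xi)\,d\omega
\int_0^Nf(r)\,r^{1-2\Sigma}\sin(2dr)\,dr .
\]
Integration by parts in $r$ bounds this by a constant times
$\min(1,2^{-j}d^{-1})\le(2^jd)^{-1/2}$.
\end{proof}

Finally, let $\Omega(\eta,\eta')=\min\big||\eta+\eta'|\pm|\eta|\pm|\eta'|\big|$, the
minimum being taken over all signs. This function is Lipschitz, so $\jb\Omega$ changes by
a bounded factor under the operation $F\mapsto F^*$.

\begin{lemma}\label{l:heron}
If $\alpha$ is the angle between any two of the vectors $\eta,\eta',\eta+\eta'$, then
\[
\Omega(\eta,\eta')\ge\tfrac14\min(|\eta|,|\eta'|,|\eta+\eta'|)\sin^2\alpha .
\]
\end{lemma}

\begin{proof}
Let $a\le b\le c$ be the three lengths, so that $\Omega=a+b-c$. The area $A$ of the
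triangle is at least $\frac12ab|\sin\alpha|$. By Heron's formula,
\[
16A^2=\Omega\,(a-b+c)(b-a+c)(a+b+c)\le\Omega\cdot2a\cdot2b\cdot4b .\qedhere
\]
\end{proof}

\subsection{Uniform estimates}
We use four standard facts. First, all moments of a Gaussian vector in a Hilbert space are
equivalent, and the same holds in a finite sum of Wiener chaoses. Second, if a field $X$
lies in such a sum, then
\begin{equation}\label{point}
\E\|\chi X\|_{\cW^{-\sigma,p}}\lesssim
\E\|\jb x^{-2}\jb\nabla^{-\sigma}X\|_{L^p}\lesssim
\sup_x\big(\E|\jb\nabla^{-\sigma}X(x)|^2\big)^{1/2}.
\end{equation}
Third, for deterministic $f$,
\begin{equation}\label{det}
\E\|f\Psi_j(t)\|_{\cH^{-s}}^2\lesssim
\iint|\widehat f(\xi)|^2m_j(\eta)\jb{\xi+\eta}^{-2s}\,d\xi\,d\eta .
\end{equation}
Fourth, for $g$ with values in a Hilbert space, $t\le T$ and $a\in\R$,
\begin{equation}\label{osc}
\Big\|\int_0^te^{ias}g(s)\,ds\Big\|\lesssim\jb a^{-\beta}\|g\|_{C^\beta}.
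\end{equation}

\subsubsection{The quantities $a_j$ and $b_j$}
By Lemma \ref{l:cov}(i), the variance of $\Psi_j(z)$, where $z=(t,x)$, is
$O(\|m_j\|_{L^1})$. For $0<\ep'\le\beta$, the variance of $\Psi_j(z)-\Psi_j(z')$ is
$O(\|m_j\|_{L^1}(2^j|z-z'|)^{2\ep'})$. Apply Kolmogorov's criterion on unit boxes, with
moments high enough to sum over the boxes against the weight. This yields
\begin{equation}\label{Ea}
\E a_j\lesssim2^{j\ep'}\|m_j\|_{L^1}^{1/2}\lesssim2^{j(\frac12+\ep')} .
\end{equation}

Next, consider the Gaussian field
$(t,x)\mapsto\big[s\mapsto G_{|t-s|}(x-\cdot)\Psi_j(s)\big]$, with values in
$L^2_T\cH^{-1/2-\mu}$. The Fourier transform of $G_{|t-s|}(x-\cdot)$ is
$O(\jb\xi^{-1})$, and its increments are $O(|z-z'|^\ep\jb\xi^{\ep-1})$. By \eqref{det}, the
second moments of the field, and those of its increments divided by $|z-z'|^\ep$, are
bounded by a constant times
\[
\iint\jb\xi^{2\ep-2}m_j(\eta)\jb{\xi+\eta}^{-1-2\mu}\,d\xi\,d\eta
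\lesssim2^{-j(1+2\mu-2\ep)}\|m_j\|_{L^1}.
\]
Only the points $x$ within distance $T$ of $\operatorname{supp}\chi$ matter in $b_j$.
Kolmogorov's criterion therefore gives
\begin{equation}\label{Eb}
\E b_j\lesssim2^{-j(\frac12+\mu-\ep)}\|m_j\|_{L^1}^{1/2}\lesssim2^{-j(\mu-\ep)} .
\end{equation}

\subsubsection{The quantities $A_{jk}$}
Let $X=\Psi_j(t)\,[G_{|t-s|}*(e_\xi\Psi_k(s))]$. Its mean is $e_\xi$ times the integral in
Lemma \ref{l:ker}, and it vanishes unless $|j-k|\le1$. Its centered part lies in the second
chaos. By \eqref{balls},
\[
\E|\jb\nabla^{-\sigma}(X-\E X)(x)|^2\lesssim
\iint\frac{m_j(\eta)\,m_k(\eta')\,d\eta\,d\eta'}
{\jb{\eta'+\xi}^{2}\jb{\eta+\eta'+\xi}^{2\sigma}}
\lesssim2^{2\mu j-k}\jb\xi^2 .
\]
Using \eqref{point} and integrating in $t,s,\xi$, we obtain
\begin{equation}\label{EA}
\E A_{jk}\lesssim2^{\mu j-k/2}.
\end{equation}

\subsubsection{The process $Y$}
The variable $Y(t,x)$ is the double Wiener integral of the kernel
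\[
e^{ix\cdot(\eta+\eta')}\int_0^t\widehat G_{t-s}(\eta+\eta')\,
h_s(\eta)\otimes h_s(\eta')\,ds .
\]
By Lemma \ref{l:cov}(i) and \eqref{osc}, the squared norm of this kernel in
$L^2(d\tau\,d\tau')$ is
\[
O\big(m(\eta)m(\eta')\jb{\eta+\eta'}^{-2}\jb{\Omega(\eta,\eta')}^{-2\beta}\big).
\]
(For $|\eta+\eta'|\le1$ no oscillation is needed, since $\Omega\le2$.) We claim that
\begin{equation}\label{EY}
\E|P_kY(t,x)|^2\lesssim2^{-\beta k},\qquad
\E|\nabla_{t,x}P_kY(t,x)|^2\lesssim2^{2k}.
\end{equation}
We have
$\iint_{|\eta+\eta'|\le R}m(\eta)m(\eta')\lesssim R^2\|\bar m\|_{L^2}^2$ for $R\ge1$. This
proves the second bound, and the first one for bounded $k$.

Now let $k$ be large. By \eqref{balls}, the region where
$\min(|\eta|,|\eta'|)\le2^{k/2}$ contributes $O(2^{-2k}2^{k/2}2^k)$. On the rest, we
replace $m$ by $\bar m$ in both variables as in \eqref{avg}, and we use
$2\bar m(\eta)\bar m(\eta')\le\bar m(\eta)^2+\bar m(\eta')^2$. All three lengths in Lemma
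\ref{l:heron} are then $\gtrsim2^{k/2}$. Since $4\beta<1$, the contribution of this region
is at most a constant times
\[
2^{-2k}\|\bar m\|_{L^2}^2\,\sup_{\eta\neq0}\int_{|\xi|\sim2^k}
2^{-\beta k}|\sin\angle(\eta,\xi)|^{-4\beta}\,d\xi\lesssim2^{-\beta k}.
\]
This proves \eqref{EY}. Summing over $k$, we get
$\E|Y(z)-Y(z')|^2\lesssim|z-z'|^{2\beta/3}$ for $|z-z'|\le1$. By Kolmogorov's criterion,
\begin{equation}\label{tight}
\E\sup_{n\in\mathbb Z^2}\jb n^{-1/4}\|Y\|_{C^{\beta/4}([0,T]\times(n+[0,1]^2))}\lesssim1 .
\end{equation}
In particular, the family $(Y^N)$ is tight in $\cY_T$.

\subsubsection{The products $\Psi_jP_{>\kappa j}(S+Y)$}
We now show that, for bounded initial data,
\begin{equation}\label{ET}
\E\|\chi\Psi_jP_{>\kappa j}S\|_{L^1_T\cH^{-\sigma}}
+\E\|\chi\Psi_jP_{>\kappa j}Y\|_{L^1_T\cH^{-\sigma}}\lesssim2^{-\mu j}.
\end{equation}
By \eqref{det} and \eqref{balls}, the first term is $O(2^{\mu j-\kappa j/2})$.

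By the product formula, $\Psi_jP_{>\kappa j}Y=X_3+X_1$, where $X_i$ lies in the $i$-th
chaos. The kernel of $X_3$ is the symmetrized tensor product of the kernels of the two
factors. So \eqref{balls} and \eqref{EY} give
\[
\E|\jb\nabla^{-\sigma}X_3(t,x)|^2\lesssim2^{2\mu j}\,\E|P_{>\kappa j}Y(t,x)|^2
\lesssim2^{(2\mu-\kappa\beta)j}=2^{-8\mu j}.
\]
The kernel of $X_1$ at the spatial frequency $\xi$ is
$2e^{ix\cdot\xi}\int_0^tK_j(t,s,\xi)h_s(\xi)\,ds$, where
\[
K_j(t,s,\xi)=\int\vartheta_j(\eta)\big(1-\vartheta(2^{-\kappa j}(\eta+\xi))\big)\,
C(t,s;\eta)\,\widehat G_{t-s}(\eta+\xi)\,d\eta .
\]
Write the norm of this kernel in $L^2(d\tau)$ as $m(\xi)^{1/2}\Delta_j(\xi)$. For $j$ below
any fixed constant, $\Delta_j(\xi)\lesssim\jb\xi^{-1}$, which suffices. For large $j$ we
distinguish three regions.
\begin{itemize}
\item If $|\xi|\le2^{\kappa j}$, the second factor in $K_j$ equals $1$. Lemma
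\ref{l:ker} gives $\Delta_j(\xi)\lesssim2^{-j/2+2\kappa j}$.
\item If $2^{\kappa j}\le|\xi|\le2^{2j}$, Lemma \ref{l:cov}(i) and \eqref{osc} give
\[
\Delta_j(\xi)\lesssim\int_{|\eta+\xi|\ge2^{\kappa j}}m_j(\eta)\jb{\eta+\xi}^{-1}
\jb{\Omega(\eta,\xi)}^{-\beta}d\eta .
\]
By \eqref{avg} and Lemma \ref{l:heron}, with $\xi'=\eta+\xi$,
\[
\Delta_j(\xi)^2\lesssim2^{-2\kappa\beta j}\int_{1\le|\xi'|\le2^{2j+2}}
|\xi'|^{-2}|\sin\angle(\xi',\xi)|^{-4\beta}d\xi'\lesssim j\,2^{-2\kappa\beta j}.
\]
\item If $|\xi|\ge2^{2j}$, then
$\Delta_j(\xi)\lesssim\|m_j\|_{L^1}|\xi|^{-1}\lesssim2^j|\xi|^{-1}$.
\end{itemize}
Using \eqref{balls} once more, we find
\[
\E|\jb\nabla^{-\sigma}X_1(t,x)|^2\lesssim\int m(\xi)\jb\xi^{-2\sigma}\Delta_j(\xi)^2d\xi
\lesssim j\,2^{(4\mu-2\kappa\beta)j}+2^{(4\mu-2)j}\lesssim2^{-2\mu j}.
\]
With \eqref{point}, this proves \eqref{ET}.

\subsection{Proof of Proposition \ref{p:wick}}
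The kernels of $\Psi^N_j(t,x)$ and $Y^N(t,x)$ are restrictions of fixed functions to sets
that increase with $N$. Their $L^2$ norms are bounded, so these random variables converge
in mean square. The H\"older bounds obtained above upgrade this to convergence in
probability. Thus $\jb x^{-1}\Psi_j^N$ converges in $L^\infty$ for each $j$, and $Y^N$
converges in $\cY_T$.

By \eqref{shell} and \eqref{avg}, we have $\|m_j\|_{L^1}\lesssim(1+j)2^{j(3-2\theta)}$.
Choosing $\ep'<\theta-1$ in \eqref{Ea}, we get
$\sum_j2^{-j/2}\sup_N\E a_j<\infty$. This proves the first limit in the proposition. For
the third, write
\[
\chi\Psi^NY^N=\sum_j\chi\Psi^N_jP_{\le\kappa j}Y^N+\sum_j\chi\Psi^N_jP_{>\kappa j}Y^N .
\]
Each term converges in probability in $L^1_T\cH^{-1/2}$. By Lemma \ref{l:prod}, the
$j$-th term of the first sum is $O(2^{-j/2}a_j\|Y^N\|_{\cY_T})$. The second sum is
controlled by \eqref{ET}. The tails of both series are therefore small in probability,
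uniformly in $N$, and the sum converges. \qed

\subsection{Proof of Proposition \ref{p:rough}}\label{s:clt}

\subsubsection{Proof of (i)}
By \eqref{Ea} with $\ep'=\ep/2$, \eqref{Eb}, \eqref{EA} and \eqref{ET}, the series
$\E[\cN+\Theta(S^N+Y^N)]$ is dominated by a convergent series that does not depend on $N$.
For fixed indices, the expectation of each term is $O(\gamma)$. For $a_j$ and $b_j$, this
follows from \eqref{Ea} and \eqref{Eb}. For the other terms, it follows from H\"older's
inequality, the bound $\|G_t\|_{L^1}\le T$ and \eqref{EY}, since all moment norms of
$\Psi_j(t,x)$ are $O(\gamma)$. As $\gamma\to0$, dominated convergence gives (i).

\subsubsection{Proof of (ii)}
We already have tightness, and $\jb{Y^N,f}=\jb{Z^N,\cI^*f}$ for test functions $f$. It is
therefore enough to prove that $\jb{Z^N,F}$ converges in law to $\ell^2\zeta(F)$ for every
real $F\in C^\infty([0,T]\times\R^2)$ supported in $[0,T]\times D$, where $D$ is a ball.

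\emph{Step 1: asymptotic normality.} Let $\mathcal K$ be the covariance operator of $\Psi$
on $L^2([0,T]\times D)$. Then $\jb{Z^N,F}=\sum_i\alpha_i(\mathsf g_i^2-1)$. Here the
$\mathsf g_i$ are independent standard Gaussian variables, and the $\alpha_i$ are the
eigenvalues of $\mathcal K^{1/2}F\mathcal K^{1/2}$.

If $g$ is supported in $D$, then $|\widehat g|^2\lesssim|\widehat g|^2*\jb\cdot^{-3}$. Hence
$\int m|\widehat g|^2\lesssim\|\bar m\|_{L^\infty}\|g\|_{L^2}^2$. It follows that
$\max_i|\alpha_i|\lesssim\|\mathcal K\|\lesssim\|\bar m\|_{L^\infty}$.

Since $H_2<\frac12$, we have $q^{1/2}\lesssim\jb\eta^{\,a}$ with
$a=(1-2H_1)_+-2H_2-2H_0$. Moreover $\gamma^2\lesssim N^{2\theta-2}$, and
\[
a+2\theta-2=(1-2H_1)_++2\min(H_1,\tfrac34)-2\le-\tfrac12 .
\]
So $\|\bar m\|_{L^\infty}\lesssim\gamma^2+N^{-1/2}\to0$. By Lyapunov's central limit
theorem, it only remains to compute the limit of the variance.

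\emph{Step 2: the variance.} Wick's formula gives
\[
\E\jb{Z^N,F}^2=2\iint d\xi\,d\eta\int_{[0,T]^2}C(t,s;\eta)\,C(t,s;\xi-\eta)\,
\widehat F(t,\xi)\overline{\widehat F(s,\xi)}\,dt\,ds .
\]
The integrand is $O(m(\eta)m(\xi-\eta)\jb\xi^{-4})$. Pass to $\bar m$ as in \eqref{avg} and
apply the Cauchy--Schwarz inequality. The region $|\xi|>R$ then contributes $O(R^{-2})$. A
region $\{\eta\in E\}$ contributes $O(\pi_{N+1}(E')^{1/2})$, where $E'$ is the
$1$-neighborhood of $E$. By Lemma \ref{l:mass}, we may thus restrict the integral to
\[
|\xi|\le R,\qquad|\eta_2|\ge R'^{\,2},\qquad|\eta|\le N-R',\qquad
\begin{cases}|\eta_1|\ge R'&\text{if }H_1\le\frac34,\\
|\eta_1|\le R'&\text{if }H_1>\frac34,\end{cases}
\]
provided that we let $N$, then $R'$, then $R$ tend to infinity. Below, $o(1)$ refers to
$R'\to\infty$ and is uniform in $N$ and on this set.

Put $\omega=\eta/|\eta|$. Then $|\eta|-|\xi-\eta|=\omega\cdot\xi+o(1)$. By Lemma
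\ref{l:cov}(ii), the product $C(t,s;\eta)C(t,s;\xi-\eta)$ equals $c\,m(\eta)m(\xi-\eta)$
times
\[
(t\wedge s)^2\Big[\cos\big((t-s)\,\omega\cdot\xi\big)
+\cos\big((t-s)(|\eta|+|\xi-\eta|)\big)\Big]+o(1),
\]
with $c>0$. After an integration by parts in $t$, the second cosine contributes $o(1)$.

If $H_1\le\frac34$, then $m(\eta)m(\xi-\eta)=(1+o(1))\gamma^4q(\eta)$. By Lemma
\ref{l:mass}, integration in $\eta$ produces a positive multiple of $\ell^4\nu(d\omega)$ in
the limit.

If $H_1>\frac34$, then $\omega=(0,\pm1)+o(1)$ and
\[
m(\eta)m(\xi-\eta)=(1+o(1))\,\gamma^4|\eta_1|^{1-2H_1}|\xi_1-\eta_1|^{1-2H_1}
|\eta_2|^{3-4\theta}.
\]
The integral of $\gamma^4|\eta_2|^{3-4\theta}$ tends to a positive multiple of $\ell^4$.
The integral over $\eta_1\in\R$ converges for $\xi_1\ne0$. By homogeneity it is a positive
multiple of $|\xi_1|^{3-4H_1}$, and hence of $\widehat\Lambda(\xi)$.

In all cases, the variance therefore converges to
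\[
c\,\ell^4\int\nu(d\omega)\int_{[0,T]^2}(t\wedge s)^2\int\widehat\Lambda(\xi)
\cos\big((t-s)\,\omega\cdot\xi\big)\widehat F(t,\xi)\overline{\widehat F(s,\xi)}
\,d\xi\,dt\,ds ,
\]
where $c>0$ depends only on $H$. Since $\nu$ is symmetric, this is the variance of
$\ell^2\zeta(F)$ given by \eqref{zeta}, for a suitable $C_H>0$. \qed

\end{document}
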